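\documentclass[paper=A4,oneside]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hepp}{\mathcal{H}}
\newcommand{\HeppPos}{\widehat{\mathcal{H}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}

\title{Reflections and the symmetries of the Hepp bound}
\author{Claude}
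\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panzer proved that the Hepp bound, a tropical version of the Feynman period,
obeys the duality, product, completion, twist and Fourier split identities. We
give a short, self-contained proof of this theorem for arbitrary indices. By
definition the Hepp bound is a sum over orderings of edges, and we show that it
is also a sum over orderings of clusters of vertices. Duality and completion
reverse these two kinds of orderings. The Fourier split and the twist apply the
same reflections to one side of a separation.
\end{abstract}

\tableofcontents

\section{Introduction}

The period of a primitive Feynman graph $G$ in $d$ dimensions is a projective
integral of $\Psi_G^{-d/2}$, where the polynomial $\Psi_G$ has one monomial for
each spanning tree. Keeping only the largest monomial at each point turns the
period into the \emph{Hepp bound} \cite{Panzer}. The new integrand is a monomial
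on each of Hepp's sectors \cite{Hepp}, and the integral becomes a finite sum
\[
  \Hepp(G)=\sum_{\emptyset\neq\gamma_1\subsetneq\dots\subsetneq\gamma_N=G}
  \frac{1}{\omega(\gamma_1)\cdots\omega(\gamma_{N-1})}
\]
over the orderings of the $N$ edges. The degree of convergence $\omega(\gamma)$
is linear in $d$ and in the indices $a_e$ attached to the edges. So $\Hepp(G)$ is
a rational function, and the formula makes sense for any matroid.

\paragraph{Symmetries}
Periods satisfy the duality, product, completion and twist identities
\cite{Schnetz} and the Fourier split identity \cite{HSSY}. The main theorem of
\cite{Panzer} carries them over to the Hepp bound.

\begin{theorem}[{\cite[Theorem~1.1]{Panzer}}]\label{thm:main}
As a function of the indices, the Hepp bound satisfies the duality and product
identities for matroids, and the completion, twist and Fourier split identities
for graphs.
\end{theorem}

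The five statements are Theorems~\ref{thm:dual}, \ref{thm:product},
\ref{thm:completion}, \ref{thm:twist} and~\ref{thm:split} below.

\paragraph{Earlier proofs}
Most of the work in \cite{Panzer} goes into completion and twist. There one
determines the poles of $\Hepp$ and shows that its residues factorize. Each
identity then needs an induction over the number of vertices, which matches the
residues case by case and fixes a remaining constant at a special point. The
Fourier split is obtained by tropicalizing an identity between spanning forest
polynomials that rests on \cite{BrownYeats}.

Panzer also notes that the theorem is a limit of the identities for periods, as
the indices and the dimension tend to zero. This moves the work to position space
integrals in non-integer dimensions. For regular graphs with unit indices, Panzer
and Yeats \cite{PanzerYeats} establish the symmetries of the Martin sequence and
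announce that this sequence determines the Hepp bound.

\paragraph{Reflections}
Our proof uses no poles, residues, graph polynomials or period identities. The
main new ingredient is Proposition~\ref{prop:vertex}, which writes the Hepp bound
as a sum over ordered partitions of the vertices. Think of an ordering as a
configuration of points on a line. Then four of the symmetries are reflections of
that line:
\begin{center}
\begin{tabular}{lcc}
\toprule
points on the line & reflect all points & reflect one side of a separation\\
\midrule
edges & duality & Fourier split\\
clusters of vertices & completion & twist\\
\bottomrule
\end{tabular}
\end{center}
The product identity comes from translating one side against the other.

Several ideas are borrowed. The argument for duality is that of \cite{Panzer}.
Our substitutions for the product and the Fourier split are logarithmic variants
of the ones used there. The edge recursion \eqref{eq:edge-rec} and the
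multiplicativity \eqref{eq:mult} are known
\cite{Panzer,BorinskyMC,Salvatori,BorinskyQFT}. Summing that recursion over all
graphs of a field theory gives the tropical loop equation
\cite{BorinskyQFT,BaldufPanzer}; we sum it over the subgraphs of one weighted
graph. The resulting formula resembles the radial ordering of vertices in position
space \cite{CKT}, and its reversal plays the role of the conformal inversion used
for periods in \cite{Schnetz}.

\subsection*{Outline of the paper}
Section~\ref{sec:def} contains the definitions and an integral for sums over
orderings. Section~\ref{sec:flags} derives the vertex formula, and
Section~\ref{sec:sym} proves the five identities. From the literature we need
only the rank function of the dual matroid, and the fact that planar dual graphs
have dual matroids \cite{Oxley}.

\section{Definition and basic properties}\label{sec:def}

\subsection{Sums over orderings}

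For a function $\varphi$ on the subsets of a finite set $I$ with $N\geq1$
elements, put
\[
  h(\varphi)=\sum_{\emptyset\neq I_1\subsetneq\dots\subsetneq I_N=I}
  \frac{1}{\varphi(I_1)\cdots\varphi(I_{N-1})}.
\]
The $N!$ flags in this sum correspond to the orderings of $I$. Reversing an
ordering replaces the sets $I_1,\dots,I_{N-1}$ by their complements. Therefore
\begin{equation}\label{eq:reverse}
  h(\varphi')=h(\varphi)
  \qquad\text{if $\varphi'(J)=\varphi(I\setminus J)$ for all $J\subseteq I$.}
\end{equation}

Let $M$ be a matroid on a non-empty set $E$, for example the cycle matroid of a
graph. The loop number of $\gamma\subseteq E$ is
$\ell(\gamma)=|\gamma|-\rk\gamma$. Given indices $a_e$ and a dimension $d$, set
$\omega(\gamma)=\sum_{e\in\gamma}a_e-\frac d2\ell(\gamma)$. The dual indices are
$a_e^\star=\frac d2-a_e$.

\begin{definition}[\cite{Panzer}]
The \emph{Hepp bound} and its \emph{position space} normalization are the
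rational functions
\[
  \Hepp(M)=h(\omega)
  \qquad\text{and}\qquad
  \HeppPos(M)=\frac{\prod_{e\in E}a_e^\star}{d/2}\,\Hepp(M)
\]
on the hyperplane $\omega(E)=0$.
\end{definition}

Both functions are homogeneous in the indices and $d$ together, so we fix $d=2$
from now on. We call $b_e=a_e^\star=1-a_e$ the \emph{weight} of $e$ and write
$b(\gamma)=\sum_{e\in\gamma}b_e$. Then
\[
  \omega(\gamma)=\rk\gamma-b(\gamma)
  \qquad\text{and}\qquad
  \HeppPos(M)=\Hepp(M)\prod_{e\in E}b_e .
\]
To prove identities of rational functions, it is enough to consider real weights.

\subsection{Points on a line}

Suppose that $\varphi(\emptyset)=\varphi(I)=0$. For $y\in\R^I$ let
\[
  \langle\varphi,y\rangle=\int_{\R}\varphi\bigl(\{i\in I: y_i<t\}\bigr)\,\td t .
\]
This is the Lov\'asz extension \cite{Lovasz} of $\varphi$, evaluated at $-y$. It
is unchanged if we translate all coordinates by the same amount, so it is defined
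on $\R^I/\R$. We use the Lebesgue measure on this space for which the lattice
$\Z^I/\Z$ has covolume one. For $S\subseteq I$ write
$\diam_S y=\max_{i\in S}y_i-\min_{i\in S}y_i$. The following lemma settles all
questions of convergence in this paper.

\begin{lemma}\label{lem:int}
Let $\varphi$ be real and vanish exactly at $\emptyset$ and $I$. Let $I=S\cup T$
with non-empty \emph{sides} $S$ and $T$, and assume that either
$S\cap T\neq\emptyset$ or $\varphi(S),\varphi(T)>0$. Then for large $K$, the
integral
\[
  h_K(\varphi)=\int_{\R^I/\R}
  \exp\bigl(-\langle\varphi,y\rangle-K\diam_S y-K\diam_T y\bigr)\,\td y
\]
converges to a rational function of $K$, whose value at $K=0$ is $h(\varphi)$.
\end{lemma}

\begin{proof}
Let $\chi(J)\in\{0,1,2\}$ count the sides that meet both $J$ and $I\setminus J$.
Then $\diam_S y+\diam_T y=\langle\chi,y\rangle$. A non-empty proper subset $J$ has
$\chi(J)=0$ only if the sides are disjoint and $J$ is one of them. So for large
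$K$, the function $\varphi+K\chi$ is positive on all non-empty proper subsets.

Consider the region where the $y_i$ are ordered according to a given flag. The
gaps $g_k>0$ between consecutive points are unimodular coordinates there, and the
exponent is $-\sum_k(\varphi+K\chi)(I_k)\,g_k$. Integrating over the gaps and
summing over flags gives $h_K(\varphi)=h(\varphi+K\chi)$.
\end{proof}

Thus a relation between such integrals for all large $K$ implies the same relation
between the sums $h$. The damping factor is unaffected if we translate or reflect
either side.

\section{A flag formula for vertices}\label{sec:flags}

Let $G=(V,E)$ be a graph without self-loops; multiple edges are allowed. For now
the weights are independent variables. To $\gamma\subseteq E$ we attach the
rational function
\[
  F(\gamma)=\prod_{e\in\gamma}b_e
  \sum_{\emptyset\neq\gamma_1\subsetneq\dots\subsetneq\gamma_{|\gamma|}=\gamma}
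  \frac{1}{\omega(\gamma_1)\cdots\omega(\gamma_{|\gamma|})},
  \qquad F(\emptyset)=1,
\]
which includes the last denominator $\omega(\gamma)$. Sorting the flags by their
last edge gives a recursion that determines $F$:
\begin{equation}\label{eq:edge-rec}
  \omega(\gamma)F(\gamma)=\sum_{e\in\gamma}b_e\,F(\gamma\setminus e).
\end{equation}
If $\gamma$ and $\delta$ have at most one vertex in common, then
$\omega(\gamma\cup\delta)=\omega(\gamma)+\omega(\delta)$, and likewise for their
subsets. The product $F(\gamma)F(\delta)$ then obeys the recursion for
$\gamma\cup\delta$, so
\begin{equation}\label{eq:mult}
  F(\gamma\cup\delta)=F(\gamma)F(\delta).
\end{equation}

For a non-empty vertex set $X$, let $E[X]$ be the set of edges with both ends in
$X$. Let $\kappa(\gamma)$ be the number of components of the graph $(X,\gamma)$,
including isolated vertices. Define
\[
  \omega[X]=|X|-1-b(E[X]),\qquad
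  Y(X)=\sum_{\gamma\subseteq E[X]}F(\gamma),\qquad
  Z(X)=\sum_{\substack{\gamma\subseteq E[X]\\ \kappa(\gamma)=1}}F(\gamma).
\]
For a partition $\B$ of $X$ put $Z(\B)=\prod_{B\in\B}Z(B)$. By \eqref{eq:mult},
this is the sum of $F(\gamma)$ over those $\gamma\subseteq E[X]$ whose components
have the blocks of $\B$ as their vertex sets.

\begin{lemma}\label{lem:vertex-rec}
For every vertex $q\in X$,
\begin{equation}\label{eq:vertex-rec}
  \omega[X]\,Y(X)=\sum_{\emptyset\neq B\subseteq X\setminus q}Z(B)\,Y(X\setminus B).
\end{equation}
\end{lemma}

\begin{proof}
Sum \eqref{eq:edge-rec} over all $\gamma\subseteq E[X]$. On the right, a term
$F(\gamma)$ arises once for each edge of $E[X]\setminus\gamma$. Hence
\[
  \sum_\gamma\bigl(\rk\gamma-b(\gamma)\bigr)F(\gamma)
  =\sum_\gamma\bigl(b(E[X])-b(\gamma)\bigr)F(\gamma).
\]
The terms $b(\gamma)$ cancel. Inserting $\rk\gamma=|X|-\kappa(\gamma)$, we get
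\[
  \omega[X]\,Y(X)=\sum_\gamma\bigl(\kappa(\gamma)-1\bigr)F(\gamma).
\]
The factor $\kappa(\gamma)-1$ counts the components that avoid $q$. Sum first over
the vertex set $B$ of such a component and apply \eqref{eq:mult}.
\end{proof}

\begin{proposition}\label{prop:vertex}
Let $G$ be connected with at least two vertices, and let $q\in V$. Then
\begin{equation}\label{eq:vertex}
  \HeppPos(G)=\sum_{\B}Z(\B)\,h(\varphi_\B),
  \qquad\text{where}\quad
  \varphi_\B(J)=\omega\Bigl[\{q\}\cup\bigcup_{B\in J}B\Bigr]
  \quad\text{for $J\subseteq\B$,}
\end{equation}
and the sum runs over the partitions $\B$ of $V\setminus q$.
\end{proposition}

\begin{proof}
Take $X=V$ in \eqref{eq:vertex-rec}. Since $G$ is connected, $\omega[V]=\omega(E)$,
and the left side is $\sum_\gamma\omega(E)F(\gamma)$. On the hyperplane
$\omega(E)=0$, the term $\gamma=E$ equals $\HeppPos(G)$. All other terms vanish,
because the weights on a proper subset of $E$ remain independent on this
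hyperplane.

On the right side, apply \eqref{eq:vertex-rec} repeatedly until we reach
$Y(\{q\})=1$. The result is the sum of
\[
  \frac{Z(B_1)\cdots Z(B_k)}
  {\omega[\{q\}\cup B_1]\cdots\omega[\{q\}\cup B_1\cup\dots\cup B_{k-1}]}
\]
over all ordered partitions $(B_1,\dots,B_k)$ of $V\setminus q$.
\end{proof}

\begin{corollary}\label{cor:poly}
Each $Z(\B)$ in \eqref{eq:vertex}, and hence $\HeppPos(G)$, is a polynomial in the
quantities $1/\omega[X]$ with $X\subsetneq V$ and $|X|\geq2$. These polynomials do
not depend on the edges of $G$. In particular, $\HeppPos(G)$ is unchanged if we
add an edge of weight zero, or merge parallel edges and add their weights.
\end{corollary}

\begin{proof}
We have $Y=Z=1$ on single vertices. For larger $X$, \eqref{eq:vertex-rec} gives
$Y(X)$ in terms of $1/\omega[X]$ and smaller sets. The sum $Y(X)=\sum_\B Z(\B)$
over the partitions of $X$ then gives $Z(X)$.
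\end{proof}

\begin{example}
Unit indices on $K_4$ in four dimensions rescale to $b_e=\frac12$. Here
$\omega[X]=\frac12$ for $|X|=2,3$, and $Z(B)=1,1,6$ for $|B|=1,2,3$. The partitions
with three, two and one blocks contribute $6\cdot4$, $3\cdot2\cdot2$ and $6$ to
\eqref{eq:vertex}. The total $\HeppPos(K_4)=42$ agrees with \cite{Panzer}.
\end{example}

\section{Symmetries}\label{sec:sym}

\subsection{Duality}

The dual matroid $M^\star$ has the rank function
\begin{equation}\label{eq:dual-rank}
  \rk^\star\gamma=|\gamma|-\rk E+\rk(E\setminus\gamma).
\end{equation}

\begin{theorem}\label{thm:dual}
If $M^\star$ carries the dual indices of $M$, then $\Hepp(M^\star)=\Hepp(M)$.
\end{theorem}

\begin{proof}
The weights on $M^\star$ are $1-b_e$. So \eqref{eq:dual-rank} gives
$\omega^\star(\gamma)=\omega(E\setminus\gamma)-\omega(E)=\omega(E\setminus\gamma)$,
and \eqref{eq:reverse} applies.
\end{proof}

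\subsection{Products}

Let $A$ and $B$ be connected matroids on disjoint sets $S\sqcup\{e\}$ and
$T\sqcup\{f\}$, each with at least three elements. Their \emph{2-sum} $M$ has the
ground set $S\sqcup T$. A basis of $M$ is the union of bases of $A\setminus e$ and
$B/f$, or of bases of $A/e$ and $B\setminus f$.

\begin{theorem}\label{thm:product}
Given indices on $M$, set $a_e=\omega(T)$ and $a_f=\omega(S)$. Then
$\HeppPos(M)=\HeppPos(A)\,\HeppPos(B)$.
\end{theorem}

\begin{proof}
For $\delta\subseteq S$, let $\rho(\delta)$ be $1$ if $\delta$ spans $e$ in $A$ and
$0$ otherwise. Then $\rho(\emptyset)=0$ and $\rho(S)=1$, and the rank of $\delta$
in $A/e$ is $\rk\delta-\rho(\delta)$. Define $\rho(\eps)$ for $\eps\subseteq T$ in
the same way. Maximizing the intersection with a basis of $M$ gives
\begin{equation}\label{eq:2sum}
  \rk(\delta\cup\eps)=\rk\delta+\rk\eps-\rho(\delta)\rho(\eps).
\end{equation}
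So $\alpha=\omega(S)$ and $\beta=\omega(T)$ satisfy $\alpha+\beta=1$. We may assume
that the weights are generic with $\alpha,\beta>0$. Put
$\varphi_S=\omega-\alpha\rho$ on subsets of $S$ and $\varphi_T=\omega-\beta\rho$ on
subsets of $T$. Each vanishes on the empty set and on its whole side, and
\[
  \omega(\delta\cup\eps)=\varphi_S(\delta)+\varphi_T(\eps)
  +\alpha\rho(\delta)\bigl(1-\rho(\eps)\bigr)
  +\beta\rho(\eps)\bigl(1-\rho(\delta)\bigr).
\]

Given $y\in\R^{S\sqcup T}$, let $t_S$ be the time $t$ at which
$\rho(\{i\in S:y_i<t\})$ jumps to $1$. Define $t_T$ likewise, and let $u=t_T-t_S$.
Then
\[
  \langle\omega,y\rangle=\langle\varphi_S,y|_S\rangle+\langle\varphi_T,y|_T\rangle
  +\max(\alpha u,-\beta u).
\]
Once the orderings of $S$ and of $T$ are fixed, $t_S$ and $t_T$ are two particular
coordinates of $y$. We can therefore integrate independently over
$y|_S\in\R^S/\R$, $y|_T\in\R^T/\R$ and $u\in\R$, with Jacobian one. The integral of
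Lemma~\ref{lem:int} for $M$ becomes
\[
  J_SJ_T\Bigl(\frac1\alpha+\frac1\beta\Bigr)=\frac{J_SJ_T}{\alpha\beta},
  \qquad\text{where}\quad
  J_S=\int_{\R^S/\R}\exp\bigl(-\langle\varphi_S,y\rangle-K\diam_S y\bigr)\,\td y
\]
and $J_T$ is defined analogously.

The matroid $A$ also satisfies \eqref{eq:2sum}, with $T$ replaced by $\{e\}$,
$\rho(\{e\})=1$ and $\omega(\{e\})=\beta$. Its integral is therefore
$J_S/(\alpha\beta)$, and that of $B$ is $J_T/(\alpha\beta)$. By
Lemma~\ref{lem:int}, $\Hepp(M)=\alpha\beta\,\Hepp(A)\Hepp(B)$. Since $b_e=\alpha$
and $b_f=\beta$, this is the claim.
\end{proof}

\subsection{Completion}

Let $G=(V,E)$ have $n\geq3$ vertices and no self-loops. It is \emph{conformal} if
the weights at each vertex add up to $d=2$. Write $\partial X$ for the set of edges
with exactly one end in $X$. Summing the conformality condition over $X$ gives
$2|X|=2b(E[X])+b(\partial X)$, so
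\begin{equation}\label{eq:cut}
  \omega[X]=\tfrac12\,b(\partial X)-1=\omega[V\setminus X].
\end{equation}
In particular $\omega[V\setminus v]=0$. Hence every connected vertex complement
$G\setminus v$ lies on the hyperplane where its Hepp bound is defined.

We call conformal weights \emph{non-singular} if $\omega[X]\neq0$ whenever
$2\leq|X|\leq n-2$. By Corollary~\ref{cor:poly}, formula \eqref{eq:vertex} for
$G\setminus v$ can be evaluated term by term at such weights.
Remarks~\ref{rem:generic} and~\ref{rem:needed} show that this condition loses
nothing against \cite{Panzer} and cannot be dropped.

\begin{theorem}\label{thm:completion}
Let $G$ be conformal with non-singular weights. If $G\setminus v$ and
$G\setminus w$ are connected, then $\HeppPos(G\setminus v)=\HeppPos(G\setminus w)$.
\end{theorem}

\begin{proof}
Let $v\neq w$. Apply \eqref{eq:vertex} to $G\setminus v$ with $q=w$, and to
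$G\setminus w$ with $q=v$. Both sums run over the partitions $\B$ of
$V\setminus\{v,w\}$, with the same coefficients $Z(\B)$. By \eqref{eq:cut}, the two
functions $\varphi_\B$ are related by $J\mapsto\B\setminus J$. So the sums agree
term by term, by \eqref{eq:reverse}.
\end{proof}

\subsection{Twist}

Suppose that $E=S\sqcup T$ splits $G$ into two subgraphs whose vertex sets satisfy
$V_S\cup V_T=V$ and $V_S\cap V_T=\{p,q,r,s\}$. Let $\tau=(p\,q)(r\,s)$, acting on
$V$. The \emph{twist} $G'$ arises by applying $\tau$ to the ends of the edges in
$T$. All edges keep their weights.

\begin{theorem}\label{thm:twist}
Let the weights be conformal and non-singular for both $G$ and $G'$. If
$G\setminus v$ and $G'\setminus w$ are connected, then
$\HeppPos(G\setminus v)=\HeppPos(G'\setminus w)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:poly} we may add edges of weight zero to $S$ and $T$, so that
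all vertex complements are connected. By Theorem~\ref{thm:completion} we may then
take $v=w=p$. We compare the expansions \eqref{eq:vertex} based at $q$, which run
over the partitions of $W=V\setminus\{p,q\}$.

Define a linear involution $y\mapsto y'$ of $\R^W$ by
\begin{equation}\label{eq:twist-map}
  y'_x=y_x\quad\text{for $x\in V_S\cap W$},\qquad
  y'_{\tau x}=y_r+y_s-y_x\quad\text{for $x\in V_T\cap W$}.
\end{equation}
The two rules agree at $r$ and $s$. This map commutes with translations, and it
preserves $\Z^W$ and the diameter of each side.

Take an edge that avoids $p$ and $q$. Then $y$ agrees at its two ends in $G$ if and
only if $y'$ agrees at its two ends in $G'$. Let $\gamma$ be a set of such edges,
and let $\B$ and $\B'$ be the partitions of $W$ into the components of $\gamma$ in
$G$ and $G'$. View $\R^\B$ as the space of functions on $W$ that are constant on
each block. Then \eqref{eq:twist-map} maps $\R^\B$ onto $\R^{\B'}$, so $\B$ and
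$\B'$ determine each other and have equally many blocks. Hence every such $\gamma$
has the same rank in $G$ and $G'$ (this is Whitney's flip \cite{Whitney}), and the
functions $F(\gamma)$ agree too. It follows that $Z(\B)$ in $G$ equals $Z(\B')$ in
$G'$. Partitions that come from no $\gamma$ have coefficient zero.

It remains to show that $h(\varphi_\B)=h(\varphi_{\B'})$. We use
Lemma~\ref{lem:int}, taking as sides the blocks that meet $V_S$ and the blocks that
meet $V_T$. They share the block of $r$. The map \eqref{eq:twist-map} preserves the
measure and the damping factor, so it suffices to prove
$\langle\varphi_\B,y\rangle=\langle\varphi_{\B'},y'\rangle$.

Put $X_t=\{q\}\cup\{x\in W:y_x<t\}$. Since $b(\partial q)=2$, \eqref{eq:cut} gives
\begin{equation}\label{eq:two-sides}
  2\langle\varphi_\B,y\rangle
  =\int_\R\bigl(b(S\cap\partial X_t)-b(S\cap\partial q)\bigr)\td t
  +\int_\R\bigl(b(T\cap\partial X_t)-b(T\cap\partial q)\bigr)\td t .
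\end{equation}
Comparing the conformality of $p$ in $G$ and in $G'$ shows that
$b(T\cap\partial p)=b(T\cap\partial q)$, and hence the same holds for $S$. So both
integrands vanish for large $|t|$, and the subtracted constants are the same for
$G'$.

Let $X'_t$ be the sets defined by $y'$, and put $\bar t=y_r+y_s-t$. For almost all
$t$,
\[
  X'_t\cap V_S=X_t\cap V_S
  \qquad\text{and}\qquad
  X'_t\cap V_T=\tau(V_T\setminus X_{\bar t}).
\]
Thus $X'_t$ in $G'$ cuts the same edges of $S$ as $X_t$ does in $G$, and the same
edges of $T$ as $X_{\bar t}$ does in $G$. So the first integral in
\eqref{eq:two-sides} is unchanged, and the second changes only by the substitution
$t\mapsto\bar t$.
\end{proof}

\begin{remark}\label{rem:generic}
In \cite[Sections~4.3 and~4.4]{Panzer}, completion and twist are proved as
identities of rational functions after inserting all missing edges, so that $G$, or
each of $S$ and $T$, is complete. Our theorems contain these identities, because
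generic conformal weights are then non-singular.

To see this, suppose that a complete side has two vertices $x_1,x_2$ in $X$ and two
vertices $z_1,z_2$ outside $X$. Within that side, raise the weights of $x_1x_2$ and
$z_1z_2$ and lower those of $x_1z_1$ and $x_2z_2$, all by the same amount. This
preserves every vertex sum and changes $\omega[X]$. For a complete graph we are
done. For a twist we may assume by \eqref{eq:cut} that $X$ contains at most two of
$p,q,r,s$. Then the argument applies unless $E[X]=\emptyset$, in which case
$\omega[X]=|X|-1\neq0$.

For any graph, convergent weights are non-singular. Indeed, if $\omega>0$ on the
non-empty proper subgraphs of a connected $G\setminus v$, then
$\omega[X]=\omega(E[X])+\kappa(E[X])-1>0$ for all $X\subsetneq V\setminus v$ with
$|X|\geq2$. This covers all primitive graphs with unit indices.
\end{remark}

\begin{remark}\label{rem:needed}
On a sparse graph, some $\omega[X]$ can vanish for all conformal weights, and then
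completion may fail for the restricted functions. Join each of $v,w$ to each of
$m,u,z$, and add the edge $uz$. Conformality forces $b_{vm}+b_{wm}=2$ and
$b_{uz}=1$, so $\omega[\{u,z\}]=0$. The graph $G\setminus v$ has a bridge, so
$\HeppPos(G\setminus v)$ is the zero function by \eqref{eq:mult}. But
$G\setminus u$ is a $4$-cycle, with $\HeppPos=\prod_e b_e/a_e$
\cite[Section~4]{Panzer}, and this restricts to $1-a_{vm}^{-2}$. So for such graphs
the identity has to be read on the complete graph, as in Remark~\ref{rem:generic}.
\end{remark}

\subsection{Fourier split}

Suppose that $E=S\sqcup T$ splits $G$ into two connected subgraphs with exactly
three common vertices $u,v,w$. Let $S^Y$ be $S$ together with a new vertex, joined
to $u,v,w$ by edges $e_u,e_v,e_w$. For a graph $S'$ containing $u,v,w$, let
$S'^\Delta$ be $S'$ together with new edges $e_u=vw$, $e_v=wu$ and $e_w=uv$. Assume
that $S'^\Delta$ is a planar dual of $S^Y$, with dual edges carrying the same name.
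The \emph{Fourier split} $G'$ is obtained by gluing $S'$ to $T$ at $u,v,w$.

\begin{theorem}\label{thm:split}
Let $S'$ carry the dual indices of $S$, and keep the indices on $T$. Then
$\Hepp(G')=\Hepp(G)$ on the subspace where $\omega(S)=\omega(T)$.
\end{theorem}

\begin{proof}
Since $0=\omega(E)=\omega(S)+\omega(T)-2$, we have $\omega(S)=\omega(T)=1$. On this
subspace $b(\gamma)$ is constant only for $\gamma\in\{\emptyset,S,T,E\}$. We may
therefore assume that no other $\omega(\gamma)$ vanishes, in $G$ or in $G'$. Primes
will refer to $S'$ and $G'$.

For $\delta\subseteq S$, let $\pi(\delta)$ be the partition of $\{u,v,w\}$ induced
by the components of $\delta$, and let $\rho(\delta)=3-|\pi(\delta)|$. Write
$\bar\delta=S\setminus\delta$, considered in $S'$. Let $[vw]$ be $1$ if $\delta$
connects $v$ to $w$ and $0$ otherwise, and define $[vw]'$ in the same way for
$\bar\delta$. In $S^Y$, which has rank $\rk S+1$, we have
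\[
  \rk(\delta\cup\{e_u,e_v,e_w\})=\rk\delta+3-\rho(\delta)
  \quad\text{and}\quad
  \rk(\delta\cup\{e_v,e_w\})=\rk\delta+2-[vw].
\]
Applying \eqref{eq:dual-rank} to $\bar\delta$ and to $\bar\delta\cup\{e_u\}$ gives
\begin{align*}
  \rk'\bar\delta&=|\bar\delta|-\rk S+\rk\delta+2-\rho(\delta),\\
  \rk'\bar\delta+1-[vw]'&=|\bar\delta|-\rk S+\rk\delta+2-[vw].
\end{align*}
The difference is $[vw]'=1+[vw]-\rho(\delta)$, and similarly for the other two
pairs. This says that $\pi'(\bar\delta)$ arises from $\pi(\delta)$ by exchanging
the finest and the coarsest partition and fixing the other three. In particular
$\rho'(\bar\delta)=2-\rho(\delta)$. With the weights $1-b_e$ on $S'$ and
$\omega(S)=1$, the first equation reads
$\omega'(\bar\delta)=\omega(\delta)+1-\rho(\delta)$. So $\omega'(S')=1$, and
\[
  \varphi(\delta):=\omega(\delta)-\tfrac12\rho(\delta)
  =\omega'(\bar\delta)-\tfrac12\rho'(\bar\delta)
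\]
vanishes at $\emptyset$ and at $S$.

The rank that a set $\eps\subseteq T$ adds to $\delta$ is its rank in $T$ after
identifying $u,v,w$ according to $\pi(\delta)$. The same holds in $G'$. Hence there
is a single function $\psi$ such that
\begin{equation}\label{eq:glue}
  \omega(\delta\cup\eps)=\varphi(\delta)+\psi(\pi(\delta),\eps)
  \qquad\text{and}\qquad
  \omega'(\bar\delta\cup\eps)=\varphi(\delta)+\psi(\pi'(\bar\delta),\eps).
\end{equation}
In particular $\omega'(S'\cup T)=\omega(S\cup T)=0$, and Lemma~\ref{lem:int} applies
to both graphs.

Take $y\in\R^E$ with distinct coordinates and put $\delta_t=\{e\in S:y_e<t\}$. As
$t$ grows, $\pi(\delta_t)$ passes from the finest to the coarsest partition in two
steps. These occur at times $y_i$ and $y_j$, where the edges $i,j\in S$ depend only
on the ordering of $S$. Reflect $S$ in the midpoint of these times:
\[
  y'_e=y_i+y_j-y_e\quad\text{for $e\in S$},\qquad
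  y'_e=y_e\quad\text{for $e\in T$}.
\]
For each ordering of $S$, this is an integral linear involution that commutes with
translations. It maps the region of that ordering onto the region of the reversed
ordering. So $y\mapsto y'$ is a measure-preserving bijection of $\R^E/\R$, up to
null sets, and it preserves the diameter of each side.

Put $\bar t=y_i+y_j-t$. For almost all $t$, the set $\{e\in S:y'_e<t\}$ is the
complement of $\delta_{\bar t}$. Its partition in $S'$ is $\pi(\delta_t)$, because
$t\mapsto\bar t$ preserves the interval between $y_i$ and $y_j$ and exchanges the
two outer intervals. The terms $\psi$ in \eqref{eq:glue} therefore agree at time
$t$, and
\[
  \langle\omega',y'\rangle-\langle\omega,y\rangle
  =\int_\R\varphi(\delta_{\bar t})\,\td t-\int_\R\varphi(\delta_t)\,\td t=0 .
\]
Thus $h_K(\omega')=h_K(\omega)$ for large $K$, and Lemma~\ref{lem:int} gives the
claim.
\end{proof}

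This completes the proof of Theorem~\ref{thm:main}.

\section{Outlook}

Two questions are left open here.
\begin{enumerate}
\item Schnetz has found further identities for periods
\cite{SchnetzFive,SchnetzSelf}. Can their analogues for the Hepp bound also be
written as reflections of edges or vertex clusters?
\item Does \eqref{eq:vertex} help to explain the coincidences of Hepp bounds at
eight loops that were observed in \cite{Panzer}?
\end{enumerate}

\end{document}
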